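\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\real}[1]{\langle #1\rangle}

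\begin{document}

\title{Cotangent cohomology and minimal non-faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altmann and Christophersen expressed the graded pieces of $T^1$ and $T^2$ of a
Stanley-Reisner ring as relative cohomology groups. We give a short,
self-contained proof of their theorem. The Taylor resolution yields a
simplicial pair on the minimal non-faces, and one explicit linear map compares
it with the pair in their formula.
\end{abstract}


\section{Introduction}

Let $k$ be a field, let $P=k[x_0,\dots,x_n]$, and let $X$ be a simplicial
complex whose faces are subsets of $[n]=\{0,\dots,n\}$. The squarefree
monomials $\bx^p$ with $p\notin X$ generate an ideal $I\subseteq P$, and
$A=P/I$ is the {\it Stanley-Reisner ring} of $X$. Its first order deformations
and their obstructions lie in the $\Z^{n+1}$-graded cotangent cohomology
modules $T^1$ and $T^2$.

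Our aim is a simpler proof of the main result of Altmann and Christophersen
\cite[Theorem~9]{AC}, which is Theorem~\ref{main} below. To a degree $\bc$
whose positive and negative parts have supports $a$ and $b$, they attach two
sets of faces $\tN_{a-b}\subseteq N_{a-b}\subseteq X$. They then identify
$T^1_\bc$ and $T^2_\bc$ with $H^0$ and $H^1$ of the realization of this pair,
using reduced cohomology if $\#b=1$.

The proof in \cite{AC} starts from generators and relations for $I$, and so
does ours. To deal with the Koszul relations, it then transfers cocycles from
non-faces to faces, which involves choosing preimages and correcting by
coboundaries. The resulting cochain complex is compared with that of an order
complex by acyclic models, and the order complex is compared with the
realization inside a barycentric subdivision. We need none of these steps.
Lemma~\ref{koszul} shows that, already on the non-faces, the Koszul relations
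say exactly that a cocycle vanishes on a certain subcomplex.
Lemma~\ref{linear} maps the resulting simplicial pair directly to the
realization, with a homotopy inverse given by a formula. Beyond the definition
of the $T^i$, we use only the basic properties of simplicial and singular
cohomology. The proof occupies Sections~\ref{algebra} and~\ref{geometry}, where
we follow one example along the way. Section~\ref{links} obtains the version
for open subsets from the same two lemmas.

The case of homology spheres goes back to Ishida and Oda \cite{IO}. For
arbitrary $X$ and $\bc$, the only earlier proof we know is that of \cite{AC},
written over $\mathbb{C}$; the papers \cite{ABHL,CKNSV,W} take the formula from
there. Ilten, Meazzini and Petracci \cite{IMP} enlarge the Taylor resolution to
a Koszul-Tate resolution in characteristic zero. This gives topological
formulas for higher $T^i$ as well, under restrictions on the degree or on the
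complex. The ideas we borrow are credited in the remarks after the lemmas.


\section{Cotangent cohomology via the minimal non-faces}\label{algebra}

\begin{nota}
A subset of $[n]$ also stands for its $0/1$-vector, and vectors are compared
entry by entry. Fix $\bc=\ba-\bb$, where $\ba,\bb\in\N^{n+1}$ have disjoint
supports $a,b$. Let $G$ be the set of minimal non-faces of $X$, so that a
subset of $[n]$ is a non-face if and only if it contains some $p\in G$. For
$\sigma\subseteq G$ put $m_\sigma:=\bigcup_{p\in\sigma}p$. All $\Hom$'s are
over $P$, and all cochains have values in $k$.
\end{nota}

Order $G$ linearly. For $i\geq -1$, let $F_i$ be the free $P$-module with a
basis element $e_\sigma$ of degree $m_\sigma$ for each subset
$\sigma=\{p_0,\dots,p_i\}$ of $G$, listed in order, and set
\[
\partial e_\sigma:=\sum_{j=0}^i(-1)^j\,
\bx^{m_\sigma-m_{\sigma\setminus\{p_j\}}}\,e_{\sigma\setminus\{p_j\}}\,.
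\]
This is the Taylor complex, cf.\ \cite{BPS}. Here $F_{-1}=P$ and
$\partial e_p=\bx^p$. In degree $\bu\in\N^{n+1}$, the basis
$\bx^{\bu-m_\sigma}e_\sigma$ identifies $F_\bullet$ with the augmented chain
complex of the full simplex on $\{p\in G\mid p\leq\bu\}$. Hence $F_\bullet$ is
exact at each $F_i$ with $i\geq0$. With $R:=\ker(F_0\to P)$ we get
\begin{equation}\label{present}
I=\coker(F_1\to F_0),\qquad R=\coker(F_2\to F_1).
\end{equation}
Let $R_0\subseteq R$ be generated by the Koszul relations
$\bx^pe_q-\bx^qe_p$. The definitions of \cite{LS}, which are also those used in
\cite{AC}, read
\begin{align*}
T^1&=\coker\big(\Der_k(P,P)\to\Hom(I,A)\big),\\
T^2&=\coker\big(\Hom(F_0,A)\to\Hom(R/R_0,A)\big).
\end{align*}

If $\bb$ has an entry $\geq2$, then every $m_\sigma+\bc$ has a negative entry,
so $\Hom(F_i,A)_\bc=0$ for all $i$. By \eqref{present},
\begin{equation}\label{vanish}
\Hom(I,A)_\bc=T^1_\bc=T^2_\bc=0\quad\text{unless }\bb=b.
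\end{equation}
For the rest of this section let $\bb=b$. Put $f_p:=(p\setminus b)\cup a$ and
$f_\sigma:=\bigcup_{p\in\sigma}f_p$, and consider the simplicial complexes
\begin{align*}
K&:=\{\sigma\subseteq G\mid f_\sigma\in X\},\\
\tK&:=\{\sigma\in K\mid b\not\subseteq p\text{ for all }p\in\sigma\},\\
L&:=\{\sigma\in K\mid b\not\subseteq m_\sigma\}.
\end{align*}
Then $L\subseteq\tK\subseteq K$, and $L$ has the same vertices as $\tK$. We
write $C^i$ and $Z^i$ for simplicial cochains and cocycles. Thus $C^i(K,L)$
consists of the alternating functions on the $i$-simplices of $K$ that vanish
on $L$.

\begin{example}\label{oct}
We take the complex of \cite[Example~1]{AC}, the boundary of an octahedron
together with its diagonals $xx'$, $yy'$, $zz'$. Here $G$ consists of the
twelve triples containing a diagonal. Let $a=\emptyset$ and $b=yy'$. Then $K$
consists of the two solid tetrahedra
\[
\{xyy',\,x'yy',\,xx'y,\,xx'y'\},\qquad\{zyy',\,z'yy',\,zz'y,\,zz'y'\}
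\]
and of the four edges joining the first two vertices of one to the first two of
the other. In each tetrahedron the last two vertices span an edge. These two
edges form $\tK$, and their four endpoints form $L$.
\end{example}

\begin{lemma}\label{cochains}
The complexes $\big(\Hom(F_i,A)_\bc\big)_{i\geq0}$ and
$\big(C^i(K,L)\big)_{i\geq0}$ are isomorphic. A cochain $\mu$ corresponds to
the map sending $e_\sigma$ to $\mu(\sigma)\,\bx^{m_\sigma+\bc}$ for
$\sigma\in K\setminus L$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
A map of degree $\bc$ is a choice of an element of $A_{m_\sigma+\bc}$ for each
$e_\sigma$. This space is zero if $b\not\subseteq m_\sigma$. If
$b\subseteq m_\sigma$, it is spanned by the monomial $\bx^{m_\sigma+\bc}$,
whose support is $f_\sigma$. So it has dimension one for
$\sigma\in K\setminus L$ and is zero otherwise. For $\sigma\in K\setminus L$,
the map given by $\mu$ sends $\partial e_\sigma$ to
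$\sum_j(-1)^j\mu(\sigma\setminus\{p_j\})\,\bx^{m_\sigma+\bc}$. Hence the
differentials agree.
\end{proof}

By \eqref{present}, this gives $\Hom(I,A)_\bc=Z^0(K,L)$ and
$\Hom(R,A)_\bc=Z^1(K,L)$. The only effect of the Koszul relations is to replace
$L$ by $\tK$.

\begin{lemma}\label{koszul}
A cocycle $\mu\in Z^1(K,L)$ kills $R_0$ if and only if it vanishes on $\tK$.
That is, $\Hom(R/R_0,A)_\bc=Z^1(K,\tK)$.
\end{lemma}

\begin{proof}
Since $\bx^pe_q-\bx^qe_p=\pm\,\bx^{p\cap q}\,\partial e_{\{p,q\}}$, the cocycle
$\mu$ kills $R_0$ if and only if
\begin{equation}\label{kos}
\bx^{p+q+\bc}\in I\quad\text{for every edge $\{p,q\}\in K$ with }
\mu(p,q)\neq0.
\end{equation}
If $\mu$ vanishes on $\tK$, then one end of such an edge, say $p$, contains
$b$. Hence $p+\bc\geq0$, so $\bx^q$ divides $\bx^{p+q+\bc}$, and \eqref{kos}
holds.

Conversely, assume \eqref{kos}, and suppose that $\mu(p,q)\neq0$ for an edge
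$\{p,q\}\in\tK$. Then some generator $\bx^r$ with $r\in G$ divides
$\bx^{p+q+\bc}$. Reading the inequality $r\leq p+q+\ba-b$ first outside $b$ and
then on $b$, we find
\[
f_r\subseteq f_p\cup f_q\qquad\text{and}\qquad r\cap b\subseteq p\cap q.
\]
The first inclusion gives $\{p,q,r\}\in K$. By the second, neither $p\cup r$
nor $q\cup r$ contains $b$, because neither $p$ nor $q$ does. So $\{p,r\}$ and
$\{q,r\}$ lie in $L$. In particular $r\neq p,q$, as $\{p,q\}\notin L$. The
cocycle condition now yields $\mu(p,q)=\mu(p,r)+\mu(r,q)=0$, a contradiction.
\end{proof}

\begin{remark}
Lemma~\ref{cochains} is the calculation behind \cite[Lemma~2]{AC} in simplicial
language; Musta\c{t}\u{a} \cite{Mu} treats the dual Taylor complex with values
in $P$ in a similar way. The assignment $p\mapsto f_p$ is the map $\Phi$ of
\cite{AC}. Lemma~\ref{koszul} grew out of the proof of
\cite[Proposition~4]{AC}. Its easy direction corresponds to Step~1 there, and
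the Claim in Step~3 passes through a third non-face when $f_q\subseteq f_p$.
Taking any generator that divides $\bx^{p+q+\bc}$ handles all edges at once,
and this is why no transfer of cocycles is needed.
\end{remark}

\begin{proposition}\label{TK}
We have $\Hom(I,A)_\bc\simeq H^0(K,\tK)$ and $T^2_\bc\simeq H^1(K,\tK)$. If
$\#b\neq1$, then $T^1_\bc=\Hom(I,A)_\bc$. If $\#b=1$, then $\tK$ has no
vertices and $T^1_\bc$ is $H^0(K)$ modulo the constant functions.
\end{proposition}

\begin{proof}
As $L$ and $\tK$ have the same vertices, $\Hom(F_0,A)_\bc=C^0(K,\tK)$ and
$\Hom(I,A)_\bc=Z^0(K,\tK)$. Together with Lemma~\ref{koszul}, this proves the
first sentence.

Every vertex $p$ of $K$ meets $b$, since otherwise $p\subseteq f_p\in X$. So
for $b=\emptyset$ there are no vertices, and $\Hom(I,A)_\bc=T^1_\bc=0$. The
degree of a derivation $\bx^\bu\,\partial/\partial x_v$ can be negative only at
$v$. Hence $\Der_k(P,P)_\bc$ is zero if $\#b\geq2$, and is spanned by
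$\bx^\ba\,\partial/\partial x_v$ if $b=\{v\}$. In the last case every vertex
$p$ of $K$ contains $v$. Thus $\tK$ has no vertices, and the derivation, which
sends each such $\bx^p$ to $\bx^{p+\bc}$, corresponds to the constant
function~$1$.
\end{proof}

\noindent{\bf Example \ref{oct}.2} (continued)
The complex $K$ is connected with first Betti number $3$. As $L$ has four
components and $\tK$ has two, $\dim H^1(K,L)=6$ and $\dim H^1(K,\tK)=4$. So the
Koszul relations remove two dimensions, and we get $T^1_\bc=0$ and
$\dim T^2_\bc=4$.


\section{Minimal non-faces and the geometry of $X$}\label{geometry}

For a set $Y$ of subsets of $[n]$, let $\real{Y}$ be the space of all
$\alpha\in\R_{\geq0}^{n+1}$ with $\supp\alpha\in Y$ and
\[
\textstyle\sum_v\alpha_v=1\ \text{ if }\emptyset\notin Y,\qquad\quad
\sum_v\alpha_v\leq1\ \text{ if }\emptyset\in Y.
\]
In the first case this is a union of relatively open simplices. In the second
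it is the cone over such a union, with apex at the origin. So it is the
realization used in \cite{AC}. For a simplicial complex $S$ on a finite set
$E$, the usual realization $|S|$ consists of all $t\in\R_{\geq0}^E$ with
$\supp t\in S$ and $\sum_pt_p=1$. Let $\widehat{g}:=g/\#g\in\R^{n+1}$ be the
barycenter of a non-empty $g\subseteq[n]$, and put $\widehat{\emptyset}:=0$.

\begin{lemma}\label{linear}
Let $W$ be a simplicial complex on $[n]$ and $(g_p)_{p\in E}$ a finite family
of subsets of $[n]$. Put
\[
S:=\Big\{\sigma\subseteq E\ \Big|\ \bigcup_{p\in\sigma}g_p\in W\Big\},\qquad
Y:=\{f\in W\mid g_p\subseteq f\text{ for some }p\in E\}.
\]
Then $\beta(t):=\sum_pt_p\,\widehat{g_p}$ defines a homotopy equivalence
$\beta:|S|\to\real{Y}$.
\end{lemma}

\begin{proof}
The support of $\beta(t)$ is $\bigcup_{p\in\supp t}g_p$, which lies in $Y$. Its
coordinate sum is at most $1$, and can be smaller only if some $g_p$ is empty,
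in which case $\emptyset\in Y$. So $\beta(t)\in\real{Y}$. In the other
direction, write $\alpha^g:=\prod_{v\in g}\alpha_v$ and set
\[
\nu(\alpha):=\frac{(\alpha^{g_p})_{p\in E}}{\sum_{p\in E}\alpha^{g_p}}
\qquad\text{for }\alpha\in\real{Y}.
\]
The numerator has support $\{p\mid g_p\subseteq\supp\alpha\}$, which is a
non-empty face of $S$. So $\nu$ is a continuous map $\real{Y}\to|S|$. The two
descriptions of supports give
\[
\supp\beta(\nu(\alpha))\subseteq\supp\alpha,\qquad
\supp\nu(\beta(t))\supseteq\supp t.
\]
If two points of $\real{Y}$, or of $|S|$, have nested supports, then the
segment between them stays in that space, because its inner points have the
larger support. Hence $\beta\nu$ and $\nu\beta$ are linearly homotopic to the
identity maps.
\end{proof}

\begin{remark}
This is an instance of the nerve theorem, see \cite[\S10]{Bj}. Mapping out of a
nerve by choosing points, and into it by a partition of unity, is a classical
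device; compare \cite{BKRR} for convex covers. In our situation the monomials
$\alpha^{g_p}$ supply the partition of unity, and no subdivision is required.
\end{remark}

The sets of faces introduced in \cite{AC} are
\begin{align*}
N_{a-b}&:=\{f\in X\mid a\subseteq f,\ f\cap b=\emptyset,\ f\cup b\notin X\},\\
\tN_{a-b}&:=\{f\in N_{a-b}\mid f\cup b'\notin X
\text{ for some }b'\subsetneq b\}.
\end{align*}
Both have the form required in Lemma~\ref{linear}, and checking this completes
the proof of the formula.

\begin{theorem}[Altmann--Christophersen]\label{main}
Let $\bc=\ba-\bb$, where $\ba,\bb\in\N^{n+1}$ have disjoint supports $a,b$. If
$\bb\notin\{0,1\}^{n+1}$, then $\Hom(I,A)_\bc$, $T^1_\bc$ and $T^2_\bc$ are
zero. Otherwise they depend only on $a$ and $b$, and
\begin{align*}
\Hom(I,A)_\bc&\simeq H^0\big(\real{N_{a-b}},\real{\tN_{a-b}};k\big),\\
T^i_\bc&\simeq H^{i-1}\big(\real{N_{a-b}},\real{\tN_{a-b}};k\big)
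\qquad(i=1,2),
\end{align*}
where for $\#b=1$ the second line is to be read with reduced cohomology.
\end{theorem}

\begin{proof}
The vanishing is \eqref{vanish}, so let $\bb=b$. Put
$W:=\{f\in X\mid f\cap b=\emptyset\}$. For $f\in W$ and $b'\subseteq b$, the
inclusion $p\subseteq f\cup b'$ means that $p\setminus b\subseteq f$ and
$p\cap b\subseteq b'$. Therefore
\begin{align*}
N_{a-b}&=\{f\in W\mid f_p\subseteq f\text{ for some }p\in G\},\\
\tN_{a-b}&=\{f\in W\mid f_p\subseteq f\text{ for some }p\in G
\text{ with }b\not\subseteq p\}.
\end{align*}
Apply Lemma~\ref{linear} with $g_p=f_p$, first for $E=G$ and then for
$E=\{p\in G\mid b\not\subseteq p\}$. As all $f_p$ are disjoint from $b$, the
two complexes $S$ are $K$ and $\tK$. The second map $\beta$ is the restriction
of the first, so we obtain a map of pairs
\[
\beta:\big(|K|,|\tK|\big)\longrightarrow
\big(\real{N_{a-b}},\real{\tN_{a-b}}\big)
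\]
that is a homotopy equivalence on each of the two spaces. By the long exact
sequences and the five lemma, it induces isomorphisms in relative cohomology.
Now use Proposition~\ref{TK}. For $\#b=1$ both subspaces are empty, and passing
to reduced cohomology divides $H^0$ by the constants and leaves $H^1$
unchanged.
\end{proof}

\noindent{\bf Example \ref{oct}.3} (finished)
The space $\real{N_{a-b}}$ is the quadrilateral $xzx'z'$ with its two
diagonals, and $\real{\tN_{a-b}}$ consists of the open diagonals. The map
$\beta$ flattens each tetrahedron onto a diagonal, sending its edge in $\tK$ to
the midpoint. The four connecting edges go to the sides of the quadrilateral.


\section{Passage to the link and open subsets}\label{links}

A second choice of $W$ in Lemma~\ref{linear} gives the form of the result
stated in \cite[Theorem~13]{AC}. For $a\in X$ let
$\lk(a):=\{f\subseteq[n]\setminus a\mid f\cup a\in X\}$, and put
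\begin{align*}
U&:=\{f\in\lk(a)\mid f\cup b\notin\lk(a)\},\\
\tU&:=\{f\in\lk(a)\mid(f\cup b)\setminus\{v\}\notin\lk(a)
\text{ for some }v\in b\}.
\end{align*}

\begin{corollary}
Let $\bb=b$ and $i\in\{1,2\}$. If $a\notin X$ or $b=\emptyset$, then
$T^i_\bc=0$. Otherwise
$T^i_\bc\simeq H^{i-1}\big(\real{U},\real{\tU};k\big)$, with reduced cohomology
if $\#b=1$.
\end{corollary}

\begin{proof}
If $a\notin X$ or $b=\emptyset$, then $K$ has no vertices, and
Proposition~\ref{TK} gives the vanishing. Otherwise take $W=\lk(a)$ and
$g_p=p\setminus(a\cup b)$. A face $f\in W$ lies in $U$ if and only if
$f\cup a\cup b$ contains some $p\in G$, that is, $g_p\subseteq f$. It lies in
$\tU$ if and only if such a $p$ can be chosen with $b\not\subseteq p$.
Moreover, $\bigcup_{p\in\sigma}g_p\in W$ is equivalent to $f_\sigma\in X$. So
Lemma~\ref{linear} compares $(|K|,|\tK|)$ with $(\real{U},\real{\tU})$, and we
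conclude as in Theorem~\ref{main}.
\end{proof}


\end{document}
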